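# Ground-state Stabilization by Dissipation under the Quantum Lovász Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard way to stabilize the ground states of a sum of local projectors is to measure the projectors repeatedly and to depolarize the sites of any violated one. This dissipation is the quantum form of the Moser–Tardos algorithm. Whether it converges in polynomial time under the condition of the quantum Lovász local lemma has been open since 2011. We prove that it does not, however much slack the condition is given. For every $p>0$ we construct a periodic, uniformly gapped, three-local lattice system whose projectors have relative rank at most $p$ and overlap at most six others. Started from the maximally mixed state, its energy stays extensive for an exponentially long time. We also prove a converse. On any graph of polynomial growth, the dissipation converges in polynomial time from every initial state once $p$ is below a fixed power of the uniform gap, with no commutation assumption. The local lemma therefore has a dissipative version on lattices, but its threshold must depend on the gap.

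## 1 Introduction

Control by dissipation steers a quantum system to a target subspace through its coupling to an environment [2,3,4]. The method is especially attractive when the target is known only as the ground space of an operator $W=\sum_a P_a$, where the $P_a$ are local projectors. Quantum satisfiability is the basic example. In such problems the couplings have to be built from the individual terms, without knowledge of a solution.

Verstraete, Wolf and Cirac [2] gave a universal design of this kind. Its couplings have the form $UP_a$, where the unitaries $U$ depolarize the sites of $P_a$. It stabilizes every frustration-free system asymptotically. Pan, Ugrinovskii and James [1] developed a Lyapunov theory for couplings of the form $UP_a$ and gave operator inequalities under which stability survives the aggregation of subsystems. They left open how the speed of convergence scales with the size of the system.

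Some hypothesis is needed for fast convergence, since $W$ can encode any satisfiable Boolean formula. The natural one comes from the quantum Lovász local lemma of Ambainis, Kempe and Sattath [5]. Suppose that each projector has relative rank at most $p$ and overlaps at most $D$ projectors, itself included. If $epD\le1$, then $W$ has a zero-energy state. For diagonal projectors, the dissipation of [2] is the algorithm of Moser and Tardos [6], which finds such a state after linearly many resamplings.

Cubitt and Schwarz [7] proposed that the same dynamics is efficient for noncommuting projectors, and based this on a conjecture supported by special cases and numerical tests. Schwarz, Cubitt and Verstraete [8] later listed a polynomial convergence bound for this dynamics as an open problem. They noted that the argument of [7] was incomplete even in the commuting case.

Other algorithms have been more tractable. Recursive procedures solve the commuting case [8,9]. Gilyén and Sattath [10] treat noncommuting projectors under a uniform gap, by keeping a list of checked terms and protecting them through the Zeno effect. These procedures need memory and adaptive control. Fast dissipative preparation is also known for particular families, including weakly interacting systems [11] and classes of injective tensor network states [12]. Measurement and feedback in specific frustration-free models are studied in [13,14].

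This paper answers the question of [7,8] in the negative. Theorem 6 shows that, already for $D=7$, no positive bound on $p$ guarantees convergence in subexponential time. The dynamics fails even to bring the energy density to zero. The examples have a constant uniform gap and a product ground state, so the algorithm of [10] solves them efficiently.

Theorem 5 gives the complementary positive result. On a graph with polynomial growth of degree $\nu$, the condition $p\le c\gamma^{2\nu+2}$, where $\gamma$ is the uniform gap, guarantees linearly many resamplings. It also yields a Lyapunov operator satisfying the exponential stability condition of [1]. The same method settles the commuting case of the dynamics under the asymmetric Lovász condition with any fixed slack.

Several ingredients come from earlier work. The entropy balance is Moser's compression argument, in the quantum form of [8,9]. Lemma 4 is related to the detectability lemma [15]. The counterexample uses weighted propagation terms of Feynman–Kitaev type [16]. Its trees resemble the unsatisfiable tree formulas of [17], and its last step is a standard comparison with oriented percolation [18,19].

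Section 2 defines the model. Section 3 gives the stability results, and Section 4 states the failure of scalability. Section 5 constructs the counterexample, and Section 6 concludes. All proofs are in the Appendix, Section 7.

## 2 Notations and preliminaries

### 2.1 Open quantum systems

The Hilbert space $\mathcal H$ is finite-dimensional. We write $\langle X\rangle_\rho=\operatorname{Tr}X\rho$. The von Neumann entropy is $S(\rho)$, the binary entropy is $h(q)$, and logarithms are natural. Couplings $L_k$, with no Hamiltonian, define the generator

$$\mathcal G(X)=\sum_k\Big(L_k^\dagger XL_k-\tfrac12L_k^\dagger L_kX-\tfrac12XL_k^\dagger L_k\Big).$$

The state $\rho_t$ is determined by $\langle X\rangle_{\rho_t}=\langle e^{t\mathcal G}(X)\rangle_{\rho_0}$.

We use the gentle measurement inequality [20] in the following form. If $\rho$ is a state and $\Theta$ is a projector, then

$$\|\rho-\Theta\rho\Theta\|_1\le2\sqrt{\langle I-\Theta\rangle_\rho}.\tag{1}$$

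It follows by applying Cauchy–Schwarz to the two terms of $(I-\Theta)\rho+\Theta\rho(I-\Theta)$.

### 2.2 System decomposition

Let $\mathcal H$ be a tensor product of qudits. Let $P_1,\dots,P_m$ be nonzero projectors, called *constraints*, and put $Q_a=I-P_a$. The support of $P_a$ is $X_a$, and its *relative rank* is $p_a=\operatorname{Tr}P_a/\operatorname{Tr}I$.

Two distinct constraints are adjacent if their supports meet. We write $\Gamma(a)$ for the neighbours of $a$, and $D=1+\max_a|\Gamma(a)|$. The system has *growth* $(c_0,\nu)$ if every ball of radius $r$ in this graph contains at most $c_0(r+1)^\nu$ constraints.

For a set $B$ of constraints, let $W_B=\sum_{a\in B}P_a$, and let $\Pi_B$ project onto $\ker W_B$. We omit the subscript when $B$ contains all constraints. Following [10], the system has *uniform gap* $\gamma\in(0,1]$ if

$$W_B\ge\gamma(I-\Pi_B)\qquad\text{for every }B.$$

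Let $\mathcal D_a$ replace the qudits of $X_a$ by the maximally mixed state. The *depolarizing dissipation* of [2] is

$$\dot\rho_t=\sum_{a=1}^m\big(Q_a\rho_tQ_a+\mathcal D_a(P_a\rho_tP_a)-\rho_t\big).\tag{2}$$

Its couplings are $P_a$ and $d_a^{-1}UP_a$. Here $d_a$ is the dimension of $X_a$, and $U$ runs over the $d_a^2$ Weyl operators on $X_a$.

Equation (2) is the average of a random process. Each constraint has an independent Poisson clock of rate one. When clock $a$ *rings*, $P_a$ is measured. If it is found violated, we say that $a$ *clicks*, and $\mathcal D_a$ is applied. The resulting sequence of operations is exactly the quantum algorithm of [7]. The number $R_t$ of clicks up to time $t$ satisfies

$$\mathbb ER_t=\int_0^t\langle W\rangle_{\rho_s}\,ds.\tag{3}$$

### 2.3 Lyapunov operators and ground-state stability

In the terminology of [1], a Lyapunov operator is an observable $V\ge0$ with smallest eigenvalue zero and $\mathcal G(V)\le0$. It satisfies *Condition ES* with rate $c>0$ if $\mathcal G(V)\le-cV$. A bound on the number of clicks produces such an operator.

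**Lemma 1.** *Suppose that $W\ge\gamma(I-\Pi)$ and that $\mathbb ER_\infty\le K$ for every initial state. Then $V=\int_0^\infty e^{t\mathcal G}(W)\,dt$ is a Lyapunov operator with*

$$I-\Pi\le V\le K(I-\Pi),\qquad\mathcal G(V)=-W\le-\frac\gamma KV.$$

*In particular, $\langle I-\Pi\rangle_{\rho_t}\le Ke^{-\gamma t/K}$.*

## 3 Lyapunov stability of the ground states

Let $q_a(t)$ be the expectation of $P_a$ conditional on all rings and outcomes before time $t$. Resampling adds entropy to the conditional state, while learning an outcome removes some.

**Lemma 2.** *For every initial state and every $t$,*

$$\mathbb E\int_0^t\sum_a\Big(q_a(s)\log\frac1{p_a}-h(q_a(s))\Big)ds\le\log\dim\mathcal H.\tag{4}$$

There can therefore be only a few clicks if their locations are predictable. For commuting projectors, a new violation can appear only next to a resampling. This gives the following result.

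**Proposition 3.** *Suppose that the $P_a$ commute. Suppose also that there are $x_a\in(0,1)$ and $\theta>0$ with $p_a\le e^{-\theta}x_a\prod_{b\in\Gamma(a)}(1-x_b)$ for all $a$. Then, from every initial state,*

$$\mathbb ER_\infty\le\frac1\theta\Big(\log\dim\mathcal H+\sum_a\log\frac1{1-x_a}\Big).$$

Without commutation, measurements that do not click can also move a violation. To follow this motion, fix $(a,t)$ and read the rings backwards from time $t$, starting with the set of sites $A=X_a$. A ring of $b$ is an *ancestor* of $(a,t)$ if $X_b$ meets the current set $A$. In that case $A$ is replaced by $A\cup X_b$.

Let $A_s$ be the set obtained from the rings in $(s,t)$, and define

$$\pi_u(b,a)=\mathbb P(X_b\cap A_{t-u}\ne\emptyset),\qquad\mu=\max_b\int_0^\infty e^{-\gamma u/2}\sum_a\pi_u(b,a)\,du.$$

The function $\pi$ depends only on the supports.

**Lemma 4.** *Assume a uniform gap $\gamma$. Let $\mathcal E$ be the event that $X_b$ meets $A_s$ and that no ancestor of $(a,t)$ clicks in $(s,t)$. Conditional on any history up to time $s$,*

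$$\mathbb E\big[q_a(t)\mathbf 1_{\mathcal E}\big]\le e^{-\gamma(t-s)}\pi_{t-s}(b,a).$$

Lemmas 2 and 4 combine into a local lemma for the dissipation.

**Theorem 5.** *Suppose that the system has uniform gap $\gamma$, that $p_a\le p$ for all $a$, and that $4ep\mu^2\le1$. Then, from every initial state,*

$$\mathbb ER_\infty\le K:=m+\log\dim\mathcal H.$$

*Hence the operator $V$ of Lemma 1 satisfies Condition ES with rate $\gamma/K$. If the system has growth $(c_0,\nu)$, the condition on $p$ holds whenever $p\le c\gamma^{2\nu+2}$, where $c>0$ depends only on $c_0$ and $\nu$.*

## 4 Scalability of the depolarizing dissipation

The gap enters Theorem 5 both in the convergence rate and in the admissible rank. The Lovász condition contains no gap, so one might expect the second dependence to be removable. Our main theorem shows that it is not.

**Theorem 6.** *For every $p>0$ there are constants $\gamma,c>0$, and systems with arbitrarily large numbers $m$ of constraints, that have the following properties.*

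1. *The qudits have dimension at most $2\max(3,\lceil1/p\rceil)$. They are arranged periodically on a square-lattice cylinder of fixed height, with at most four per lattice point.*
2. *Each constraint acts on at most three qudits within distance two and has relative rank at most $p$. Moreover, $D\le7$.*
3. *The system has uniform gap $\gamma$, and some computational basis state has zero energy. All off-diagonal entries of the constraints are nonpositive.*
4. *If $\rho_0$ is maximally mixed, the solution of (2) satisfies*

$$\langle W\rangle_{\rho_t}\ge cm,\qquad\langle\Pi\rangle_{\rho_t}\le e^{-cm}\qquad\text{for all }0\le t\le e^{cm}.\tag{5}$$

The first inequality in (5), together with (3) and Grönwall's inequality, gives the following consequence.

**Corollary 7.** *For these systems, $\mathbb ER_\infty\ge cm\,e^{cm}$ from the maximally mixed state. Any observable $V\ge W$ that satisfies Condition ES does so with rate at most $e^{-cm}\log(\|V\|/(cm))$.*

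By the second inequality in (5), polynomially many restarts do not help.

The systems of Theorem 6 have growth $(c_0,2)$ for an absolute constant $c_0$. In this class, consider the threshold on $p$ below which (2) converges in polynomial time for all systems of uniform gap $\gamma$. Theorems 5 and 6 show that this threshold is positive for every $\gamma>0$ and tends to zero with $\gamma$.

## 5 Synthesis of the counterexample

The construction is a Maxwell demon that copies itself. A cell of the system contains $N$ routes and reads a symbol $x\in\{1,\dots,N\}$. Coherent motion, which almost never causes a click, carries the symbol to the end of route $x$. A click occurs there and the symbol is erased.

The location of the click carries the information $\log N$, which offsets in (4) the entropy added by resampling. The cell can therefore repeat this cycle many times. Its clicks also give many chances to activate the next cell.

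### 5.1 The constraints

Fix $N=\max(3,\lceil1/p\rceil)$. The depth $\ell\ge2N+3$ and the parameter $\varepsilon\in(0,1/4]$ will be chosen later. The system consists of $n$ cells, indexed by $j\in\mathbb Z_n$.

Each cell contains a rooted tree of qudits. Its *spine* is a path $w_0,w_1,\dots,w_N$, with root $w_0$. For each $x=1,\dots,N$, a path called *tooth $x$* hangs from $w_x$ and has one site at each depth $x+1,\dots,\ell$. *Route $x$* is the path from the root to the end of tooth $x$.

Every tree site has $N$ basis states $1,\dots,N$, called *letters*. A site other than the root has one further basis state $h_x$, called a *head*, for each route $x$ through it. Thus tooth sites have dimension $N+1$.

Put $\varepsilon_1=\kappa=\varepsilon^\ell$, and $\varepsilon_i=\varepsilon$ for $i\ge2$. For a site $v$ of depth $i\ge1$ with parent $u$, let $E_v$ project onto the span of the mutually orthogonal vectors

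$$|z\rangle_u|h_x\rangle_v-\varepsilon_i|h_x\rangle_u|z\rangle_v.\tag{6}$$

Here $z$ is any letter and $x$ is any route through $v$. When $u$ is the root, $|h_x\rangle_u$ means the letter $|x\rangle_u$. For the last site $v$ of tooth $x$, also put $F_v=|h_x\rangle\langle h_x|_v$.

Each cell has $2N$ more qudits of dimension $N$, called *switches*. These are the *guards* $g_1,\dots,g_N$ and the *sparks* $s_1,\dots,s_N$. One basis state of a switch $y$ is called *on*, and $\Sigma_y$ projects onto it. The other basis states are *off*. The *fuse* of cell $j$ is the sequence consisting of the sparks $s_1,\dots,s_N$ of cell $j$, followed by the guards $g_1,\dots,g_N$ of cell $j+1$.

There are four kinds of constraint.

- **Spine constraints:** $E_{w_i}\Sigma_{g_i}$, for $1\le i\le N$.
- **Tooth constraints:** $E_v$, for each tooth site $v$ of depth less than $\ell$.
- **End constraints:** $E_v\Sigma_{s_x}+F_v(I-\Sigma_{s_x})$ and $F_v\Sigma_{s_x}+E_v(I-\Sigma_{s_x})$, for the last site $v$ of tooth $x$.
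- **Fuse constraints:** $\Sigma_y(I-\Sigma_{y'})$, whenever $y'$ directly follows $y$ in a fuse.

The first three kinds are the *tree constraints* of the cell. A cell is *live* if all its guards are on. Let $\Lambda_j$ project onto the states in which cell $j$ is live.

**Lemma 8.** *Properties 1–3 of Theorem 6 hold, with $\gamma$ independent of $n$. There is also a constant $e_*>0$, independent of $n$, such that $W\ge e_*\sum_j\Lambda_j$.*

### 5.2 Dynamics of a single cell

We realize $\rho_0$ as a uniformly random basis state. We realize $\mathcal D_a$ by measuring $X_a$ in the computational basis and overwriting it with uniformly random values. Along these trajectories every switch has a definite value, and the state is a product of pure states of the trees.

At any moment, one end constraint of a tooth measures $E_v$ and the other measures $F_v$. Both resample the same sites. We relabel their clocks according to the projector measured. Since the relabelling depends only on the past, the new clocks are again independent Poisson clocks of rate one.

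After this relabelling, a tree evolves independently of its own sparks. No fuse constraint containing a guard of a live cell can click. Hence **the tree of a live cell evolves autonomously, and the cell stays live at least until one of its spine constraints clicks.**

A tree is *clean* if all its sites hold letters. Let $\Theta$ be the corresponding projector. Given $\delta>0$, call a cell *good* if it is live and its tree state satisfies $\langle I-\Theta\rangle\le\delta^2$.

Put $\omega=\varepsilon^{2\ell-1}$. The notation $o(1)$ refers to $\varepsilon\to0$ with the other parameters fixed. A live cell alternates between a slow phase, of length about $\omega^{-2}$, and a fast recovery.

**Lemma 9.** *Start a live cell with its tree in the range of $\Theta$. Let $\sigma$ be the time of its first tree click. The following hold uniformly in the initial state, in $u\ge0$ and in the interval $\mathcal I$.*

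1. *$\mathbb P(\omega^2\sigma>u)\le e^{-u/3}+o(1)$, and $\mathbb P(\sigma\in\mathcal I)\le2\omega^2|\mathcal I|+o(1)$.*
2. *With probability $1-o(1)$, the click is an end click, and a measurement just after it would find letters on all tree sites outside its support.*

**Lemma 10.** *There is $\eta>0$, depending only on $N$, with the following property. For every $\ell\ge2N+3$ and $\delta>0$ there is $T_0\ge1$ such that, for all sufficiently small $\varepsilon$:*

1. *From any live state, the probability that there is no tree click in $[0,T_0]$ and yet the cell is not good at time $T_0$ is at most $\delta$.*
2. *Suppose that the cell is live and has letters everywhere except possibly on the last two sites of one tooth. With probability at least $1-2^{N+3-\ell}$, no spine constraint clicks in $[0,3T_0]$ and a measurement of $\Theta$ at time $3T_0$ finds the tree clean.*
3. *Given an end click in cell $j$ at time zero, and any history preceding its resampling, cell $j+1$ is good at time $3T_0$ with probability at least $\eta$.*

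### 5.3 Aggregation of the cells

The constant $\eta$ does not depend on $\ell$. Long teeth therefore make a cell last for many cycles without reducing its chance, in each cycle, of activating the next cell.

**Lemma 11.** *For every $\delta\in(0,1/15)$ there are $\ell$, $\varepsilon$ and $T\ge1$ such that the following holds for all $n\ge4$. Suppose that cell $j$ is good at time zero. Then, with probability at least $1-15\delta$, it is live throughout $[0,T]$, and both cells $j$ and $j+1$ are good at time $T$.*

This permits a comparison with oriented site percolation on $\mathbb Z_n\times\mathbb Z_{\ge0}$. Paths take steps from $(j,k)$ to $(j,k+1)$ or $(j+1,k+1)$. A path is open if all its sites are open.

**Lemma 12.** *Let the sites be closed independently with probability $q=24^{-4}$. Let $n\ge20$, $k\le2^{n/4}$ and $B\subseteq\mathbb Z_n$. The probability that no open path from $B\times\{0\}$ reaches level $k$ is at most $0.9^{|B|}+2^{-n/2}$.*

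Theorem 6 is deduced from Lemmas 8, 11 and 12 in Section 7.10.

## 6 Conclusion

The quantum Lovász condition does not make the depolarizing dissipation efficient, even with arbitrary slack and a constant uniform gap. On graphs of polynomial growth, efficiency is restored when the relative rank is small compared with a power of the gap.

The lower bound concerns the dynamics (2). It does not exclude couplings tailored to the instance, and it leaves open whether some other polynomial-time algorithm finds low-energy states under the Lovász condition alone. We have also not determined the sharp dependence of the threshold on $\gamma$, or whether the threshold is positive on all graphs of bounded degree.

## 7 Appendix

### 7.1 Proof of Lemma 1

By (3), the integral defining $V$ converges and $0\le V\le K$. An integrable orbit of a finite-dimensional linear flow tends to zero. Hence $e^{t\mathcal G}(W)\to0$, which gives $\mathcal G(V)=-W$. The gap then gives $e^{t\mathcal G}(I-\Pi)\to0$, so $\Pi\ne0$.

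Ground states never click, so $V\Pi=0$. Therefore $V\le K(I-\Pi)\le KW/\gamma$.

Finally, $\mathcal G(\Pi)=\sum_aP_a\mathcal D_a(\Pi)P_a\le W$. Integrating gives

$$I-\Pi=\int_0^\infty e^{t\mathcal G}\big(\mathcal G(\Pi)\big)\,dt\le V.$$

The decay estimate follows from Grönwall's inequality. $\square$

### 7.2 Proof of Lemma 2 and Proposition 3

Suppose that $a$ rings when the conditional state is $\rho$. Let $\rho_P$ and $\rho_Q$ be the normalized states after the two outcomes, before any resampling. A projective measurement with its outcome forgotten cannot decrease entropy, so

$$S(\rho)\le h(q_a)+q_aS(\rho_P)+(1-q_a)S(\rho_Q).$$

The marginal of $\rho_P$ on $X_a$ has rank at most $p_ad_a$. By subadditivity,

$$S(\mathcal D_a\rho_P)=S(\operatorname{Tr}_{X_a}\rho_P)+\log d_a\ge S(\rho_P)+\log(1/p_a).$$

The expected entropy gain at this ring is thus at least $q_a\log(1/p_a)-h(q_a)$. The clocks have rate one, and the entropy lies between $0$ and $\log\dim\mathcal H$. This proves Lemma 2.

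Now suppose that the projectors commute. Call $a$ *pending* if it has not rung since the last click in $\Gamma(a)\cup\{a\}$, or since time zero if there was no such click. If $a$ is not pending, it was found satisfied at its last ring and none of its sites has been resampled since. By commutation, $q_a=0$.

Let $r_a$ be the expected number of clicks of $a$ up to time $t$. The wait for the next ring has mean one. So the expected time for which $a$ is pending is at most $1+r_a+\sum_{b\in\Gamma(a)}r_b$. At those times we use

$$h(q_a)\le-q_a\log x_a-(1-q_a)\log(1-x_a).$$

Substituting into (4) and collecting the coefficients of $r_a$ gives

$$\log\dim\mathcal H\ge\sum_ar_a\log\frac{x_a\prod_{b\in\Gamma(a)}(1-x_b)}{p_a}+\sum_a\log(1-x_a).$$

The first sum is at least $\theta\,\mathbb ER_t$. Let $t\to\infty$. $\square$

### 7.3 Proof of Lemma 4

The quantity to be bounded is the probability that $\mathcal E$ occurs and that an extra measurement at time $t$ finds $P_a$ violated.

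Fix the rings in $(s,t)$ and evolve $P_a$ backwards. The evolved operator is always supported in the current set $A$. A ring that is not an ancestor applies a channel outside $A$ and leaves this operator unchanged. An ancestor ring of $b'$ that does not click conjugates it by $Q_{b'}$.

By linearity, we may assume that the state at time $s$ is a unit vector $\psi_s$. Let $\psi_u$ be obtained from it by applying, in time order, the projectors $Q$ of the ancestor rings in $(s,u]$. The required probability is the expectation of $\|P_a\psi_t\|^2$ on the event that $X_b$ meets $A_s$.

Now condition only on the rings that strictly enlarge $A$. They determine all the sets $A_u$, and hence that event. Put $B_u=\{b':X_{b'}\subseteq A_u\}$. The remaining ancestors are the rings of constraints in $B_u$. These do not affect $A$, so conditionally they still form independent Poisson processes of rate one.

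Consider $y_u=\|(I-\Pi_{B_u})\psi_u\|^2$ in forward time. A ring of $b'\in B_u$ reduces $y_u$ by exactly $\|P_{b'}\psi_u\|^2$. Between the enlarging rings, the drift of $y_u$ is therefore

$$-\langle\psi_u,W_{B_u}\psi_u\rangle\le-\gamma y_u.$$

At an enlarging ring, a projector $Q_{b'}$ with $b'$ in the current set $B$ is applied, and then $B$ shrinks. Neither step increases $y$. Thus the conditional expectation of $y_t$ is at most $e^{-\gamma(t-s)}$.

Since $a\in B_t$, we have $\|P_a\psi_t\|^2\le y_t$. Averaging over the enlarging rings proves the lemma. $\square$

### 7.4 Proof of Theorem 5

Let $\tau_a(s)$ be the time elapsed since the latest ancestor of $(a,s)$ that clicked. Put $\tau_a(s)=s$ if there is none. We claim that

$$\mathbb E\int_0^t\sum_aq_ae^{\gamma\tau_a/2}\,ds\le\mu(\mathbb ER_t+m),\qquad\mathbb E\int_0^t\sum_ae^{-\gamma\tau_a/2}\,ds\le\mu(\mathbb ER_t+m).\tag{7}$$

Charge each pair $(a,s)$ to its latest clicking ancestor. By the strong Markov property and Lemma 4, the expected charge to a click of $b$ in the first integral is at most

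$$\int_0^\infty e^{\gamma u/2}e^{-\gamma u}\sum_a\pi_u(b,a)\,du\le\mu.$$

The same bound holds for the second integral, directly from the definition of $\pi$.

Pairs with no clicking ancestor contribute at most $2/\gamma$ per constraint to either integral. For the first integral, this is Lemma 4 with $b=a$ and initial time zero. Since $\pi_u(a,a)=1$, we have $2/\gamma\le\mu$. This proves (7).

Cauchy–Schwarz and (7) give

$$\mathbb E\int_0^t\sum_a\sqrt{q_a}\,ds\le\mu(\mathbb ER_t+m).$$

From $h(q)\le q\log(e/q)$ and $\log x\ge2(1-x^{-1/2})$, we obtain

$$q\log\frac1p-h(q)\ge q\log\frac q{ep}\ge2q-2\sqrt{epq}.$$

Lemma 2 now yields

$$\log\dim\mathcal H\ge2\,\mathbb ER_t-2\sqrt{ep}\,\mu\,(\mathbb ER_t+m)\ge\mathbb ER_t-m.$$

This proves the bound on $\mathbb ER_\infty$, and Lemma 1 applies.

It remains to estimate $\mu$. Suppose that $a$ and $b$ are at distance $r\ge2$. For $X_b$ to meet $A_{t-u}$, there must be a chain of $r-1$ rings at decreasing times, with successively overlapping supports, whose first support meets $X_a$. Counting such chains gives

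$$\pi_u(b,a)\le\frac{(Du)^{r-1}}{(r-1)!}.$$

This is at most $2^{1-r}$ when $r-1\ge2eDu$. Under growth $(c_0,\nu)$ we have $D\le c_02^\nu$, so $\sum_a\pi_u(b,a)\le C(1+u)^\nu$. Hence $\mu\le C'\gamma^{-\nu-1}$, where $C$ and $C'$ depend only on $c_0$ and $\nu$. $\square$

### 7.5 Proof of Lemma 8

*Ranks and degree.* Every qudit has dimension at most $2N$. Spine and fuse constraints contain a factor $\Sigma$, so their relative rank is at most $1/N$. For a tooth site $v$, the projector $E_v$ has rank $N$ on a space of dimension at least $(N+1)^2$. The projector $F_v$ has relative rank $1/(N+1)$. Thus every $p_a\le1/N$.

A tree site or a guard lies in at most three constraints, and a spark in at most four. Inspecting the four kinds of constraint gives $D\le7$.

*Geometry.* Give each cell $N$ consecutive columns of the cylinder. Put $w_x,g_x,s_x$ at height zero in column $x$, and put the root with $w_1$. Fold tooth $x$ inside that column by placing its $i$-th site at height $\min(i,\ell-x+1-i)$. This gives the stated density and range.

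*Ground state and gap.* Any basis state with clean trees and all switches off has zero energy. The signs of the off-diagonal entries follow from (6).

All constraints are diagonal on the switches. For fixed switch values, $W_B$ is a nonnegative integer plus a sum of positive semidefinite operators on distinct trees. These operators belong to a finite list that does not depend on $n$. We take $\gamma$ to be the minimum of $1$ and all their positive eigenvalues.

*Energy of a live cell.* On a live cell, the tree constraints sum to $\sum_vE_v+\sum_vF_v$. Suppose that this operator annihilates $\psi$. By (6), moving a head one step along its route, past a letter, multiplies the amplitude of a configuration by a nonzero factor. So does creating a head from the letter at the root.

In any configuration we can move a deepest head to the end of its route, first creating one if the tree is clean. The resulting configuration has amplitude zero, because $F_v\psi=0$. Hence $\psi=0$. Let $e_*>0$ be the smallest eigenvalue of this operator. $\square$

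### 7.6 Proof of Lemma 9

We first analyse a truncated process in which at most one head can exist. We then compare it with the true process.

*The truncated process.* Let $\Omega$ project onto the configurations with no head at depth two or more. It commutes with $E_{w_1}$. In the truncated process, $E_{w_1}$ is replaced by $E_{w_1}\Omega$.

Fix a clean basis configuration $e_0$ with root letter $x$. For $1\le i\le\ell$, define $e_i$ by shifting the letters at depths $1,\dots,i$ of route $x$ one step towards the root and placing $h_x$ at depth $i$.

The configuration $e_0$ can be recovered from any $e_i$. So the spaces $\operatorname{span}(e_0,\dots,e_\ell)$ are mutually orthogonal for different $e_0$. Each is invariant under all the truncated projectors. The nonzero restrictions of these projectors are the rank-one projectors onto $e_\ell$ and onto

$$v_i=\frac{e_i-\varepsilon_ie_{i-1}}{\sqrt{1+\varepsilon_i^2}},\qquad1\le i\le\ell.$$

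By orthogonality, it suffices to prove the estimates for the truncated process when the initial state is $e_0$.

For given rings, let $\phi_t$ be the unnormalized state when no click has occurred. Write $\phi_t=\sum_if_i\omega_ie_i$, where $\omega_0=1$ and $\omega_i=\kappa\varepsilon^{i-1}$ for $i\ge1$. Note that $\omega_\ell=\omega$.

A ring of $v_i$ replaces $f_{i-1}$ and $f_i$ by their mean with weights $\omega_{i-1}^2$ and $\omega_i^2$. A ring of $e_\ell$ sets $f_\ell=0$. Thus $0\le f_i\le1$ at all times, and

$$\|(I-\Omega)\phi_t\|\le\kappa,\qquad|\langle v_\ell,\phi_t\rangle|^2+|\langle e_\ell,\phi_t\rangle|^2\le2\omega^2.\tag{8}$$

*The first click is an end click.* Let $J$ project onto $\operatorname{span}(v_1,\dots,v_{\ell-1})$. The Gram matrix of these vectors is tridiagonal, with off-diagonal entries of modulus at most $\varepsilon\le1/4$. Hence $\sum_{i<\ell}|v_i\rangle\langle v_i|\ge J/2$. Also $Je_\ell=0$ and $\|Jv_\ell\|\le\varepsilon$. Put

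$$y=\mathbb E\|J\phi_t\|^2,\qquad r=\mathbb E\sum_{i<\ell}|\langle v_i,\phi_t\rangle|^2,\qquad r'=\mathbb E|\langle v_\ell,\phi_t\rangle|^2.$$

Then $r\ge y/2$, $y(0)\le2\kappa^2$ and $\int_0^\infty r'\,dt\le1$.

A ring of $v_i$ with $i<\ell$ reduces $\|J\phi\|^2$ by $|\langle v_i,\phi\rangle|^2$. A ring of $v_\ell$ changes $J\phi$ by at most $\varepsilon|\langle v_\ell,\phi\rangle|$ in norm. A ring of $e_\ell$ leaves $J\phi$ unchanged. Therefore

$$\dot y\le-r+2\varepsilon\sqrt{yr'}+\varepsilon^2r'\le-\frac r2+5\varepsilon^2r'.$$

So the probability that the first click is not an end click is

$$\int_0^\infty r\,dt\le4\kappa^2+10\varepsilon^2.$$

An end click projects onto $v_\ell$ or $e_\ell$, and both have their head inside its support. This proves assertion 2 for the truncated process. Together with (8), it also proves the bound on $\mathbb P(\sigma\in\mathcal I)$.

*The waiting time.* For arbitrary complex $f_i$, the truncated energy of $\phi=\sum_if_i\omega_ie_i$ is

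$$\mathcal W=\omega^2|f_\ell|^2+\sum_{i=1}^\ell\frac{\omega_i^2}{1+\varepsilon_i^2}|f_i-f_{i-1}|^2.$$

Express each $f_i$ as $f_\ell$ plus a sum of differences. Cauchy–Schwarz gives $\max_i|f_i|^2\le(2+o(1))\omega^{-2}\mathcal W$. Since $\sum_i\omega_i^2=1+o(1)$, we obtain $\mathcal W\ge\omega^2\|\phi\|^2/3$ for small $\varepsilon$.

The survival probability $\mathbb E\|\phi_t\|^2$ has derivative $-\mathbb E\mathcal W$. It is therefore at most $e^{-\omega^2t/3}$.

*Removal of the truncation.* Take any unit initial vector in the range of $\Theta$. Let $\psi_t$ be the true no-click state for the same rings, and put $\Delta=\psi-\phi$. At a ring, let $P$ and $\widetilde P\le P$ be the true and truncated projectors, and put $\zeta=(P-\widetilde P)\phi$.

The vector $\zeta$ vanishes except at rings of $E_{w_1}$. There, $(I-\Omega)\phi$ has a letter at $w_1$, so (6) and (8) give $\|\zeta\|\le\kappa^2$.

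The new difference is $\Delta'=(I-P)\Delta-\zeta$. Since $\zeta$ lies in the range of $P$,

$$\|\Delta'\|^2=\|\Delta\|^2-\|P\Delta\|^2+\|\zeta\|^2.\tag{9}$$

The two click amplitudes at this ring differ by $P\Delta+\zeta$.

Put $t_*=1/(\varepsilon\omega^2)$. For each process, form the direct sum of all first-click amplitudes up to $t_*$ and the no-click state at $t_*$. Both sums are unit vectors. By telescoping (9), their squared distance is at most $4\sum\|\zeta\|^2$. Its expectation over the rings is at most $4t_*\kappa^4=4\varepsilon$.

Consequently, any event concerning the first click before $t_*$, and a measurement following it, changes in probability by at most $2\sqrt\varepsilon$. The truncated process survives beyond $t_*$ with probability at most $e^{-1/(3\varepsilon)}$. All the estimates therefore carry over with a uniform error $o(1)$. $\square$

### 7.7 Proof of Lemma 10

*The classical limit.* At $\varepsilon=0$ all projectors are diagonal. In a live cell, $E_v$ is violated exactly when $v$ holds a head and its parent holds a letter. Every configuration that is not clean has such a violation, at a head of least depth.

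For a fixed time horizon, consider the joint law of the rings, outcomes, new values and a final measurement of $\Theta$. As $\varepsilon\to0$, it converges in total variation to its law at $\varepsilon=0$, uniformly in the initial state. This holds because the projectors converge in norm and the expected number of relevant rings is finite. At $\varepsilon=0$ the law depends only on the diagonal of the initial state. We may thus begin with the classical chain.

*Drift of the heads.* Suppose that all heads have depth at least $N+2$. Stop the chain if a head reaches depth $N+1$. No spine constraint clicks before this time.

For one tooth, let $Y$ be the least depth of a head, and put $Z=2^{-Y}$. Put $Z=0$ if the tooth has no head.

If $Y<\ell$, the edge entering depth $Y$ clicks at rate one. Its resampling doubles $Z$ with probability $1/(N+1)$. It reduces $Z$ by at least half with probability $N^2/(N+1)^2$, and otherwise leaves $Z$ unchanged. The mean change is nonpositive because $N\ge3$. All other clicks in the tooth resample only sites of depth at least $Y$.

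If $Y=\ell$, either end click gives a new value of mean at most $3Z/(N+1)\le Z$.

Thus $Z$ is a supermartingale up to the stopping time. If the initial least depth is $Y_0$, then

$$\mathbb P(\text{this tooth causes the stop})\le2^{N+1-Y_0}.\tag{10}$$

If the chain is never stopped, it almost surely becomes clean and then never clicks again. Indeed, its state space is finite, and a resampling that returns only letters reduces the number of heads.

Taking $Y_0\ge\ell-1$ in (10) proves assertion 2 for large $T_0$ and small $\varepsilon$.

*Recovery from an arbitrary configuration.* In the classical chain, require the following during one unit of time:

- The constraints belonging to edges that enter depths $1,\dots,2N+1$ ring once each, in order of depth.
- No other tree constraint touching a site of depth at most $2N+1$ rings.
- Every resampling at these edges returns letters and leaves the guards on.

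This event has a positive probability that is bounded below in terms of $N$ alone. After it, the cell is live and all heads have depth at least $2N+2$. By (10), the chain is then stopped with probability at most $N2^{-N-1}\le1/2$.

So there is $\eta_1=\eta_1(N)>0$ such that, from any live configuration, the cell stays live and becomes clean with probability at least $4\eta_1$. For large $T_0$, it does so by time $T_0$ with probability at least $3\eta_1$.

*Assertion 1.* At $\varepsilon=0$, a configuration that is not clean avoids clicking for time $T_0$ with probability at most $e^{-T_0}$. By continuity,

$$\mathbb E\big[\mathbf 1_{\{\text{no tree click in }[0,T_0]\}}\langle I-\Theta\rangle_{T_0}\big]\le e^{-T_0}+o(1).$$

Markov's inequality bounds the probability in assertion 1 by $(e^{-T_0}+o(1))/\delta^2$. We choose $T_0$ large and $\varepsilon$ small enough to make this at most $\min(\delta,\eta_1)$.

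*Assertion 3.* Start from any live state. By the recovery estimate and continuity, the following has probability at least $2\eta_1$: the cell stays live until time $3T_0-1$ and has no tree click in $[2T_0-1,3T_0-1]$. By the bound just proved, the cell is therefore good at time $3T_0-1$ with probability at least $\eta_1$.

It remains to make cell $j+1$ live within one unit of time after an end click in tooth $x$ of cell $j$. Require the following:

- The click resamples $s_x$ to on.
- During that unit of time, the fuse constraints from $s_x$ onwards ring once each, in order, and no other constraint touching this fuse rings.
- Every resulting resampling turns both switches on.

This event has probability at least some $\eta_0(N)>0$, whatever the earlier history. It leaves all guards of cell $j+1$ on. Take $\eta=\eta_0\eta_1$. $\square$

### 7.8 Proof of Lemma 11

Choose the constants in the following order.

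1. Choose $M\ge1$ with $(1-\eta)^M\le\delta$, and put $u=3\log(M/\delta)$.
2. Choose $M'\ge M$ such that a binomial variable with parameters $(M',1/3)$ exceeds $4(Mu+1)$ with probability at least $1-\delta$.
3. Choose $\ell\ge2N+3$ such that $\beta=2^{N+4-\ell}$ satisfies $2M'\sqrt\beta\le\delta$.
4. Take $T_0$ from Lemma 10. Finally take $\varepsilon$ sufficiently small, and put $T=(Mu+1)/\omega^2$.

*Survival.* Suppose that a cell is good at time zero, and fix $t\in[T_0,T]$. We claim that the following hold together with probability at least $1-7\delta$:

- (a) The cell is live throughout $[0,T]$.
- (b) It has $M$ end clicks in $[0,T-4T_0]$, any two at least $3T_0$ apart.
- (c) It is good at time $t$.

Divide time into cycles. Each cycle consists of a *wait* for the next tree click, followed by an interval of length $3T_0$.

In an auxiliary process, measure $\Theta$ at time zero and at the end of each of the first $M'$ cycles. Keep a trajectory only if all these measurements find the tree clean, each of these waits ends in an end click, and no spine constraint clicks during these cycles.

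By Lemma 9(2), inequality (1) and Lemma 10(2), each cycle discards conditional probability at most $2^{N+3-\ell}+o(1)\le\beta$. Apply (1) to the joint state of the tree and the classical record, once at time zero and once per cycle. The true law of the record of these cycles then differs from the retained subnormalized law by at most

$$2\delta+2M'\sqrt\beta\le3\delta$$

in $L^1$ norm.

In the retained process, Lemma 9 applies to each wait, conditional on the past. This has three consequences.

First, except with probability $\delta+o(1)$, each of the first $M$ waits is at most $u/\omega^2$. For small $\varepsilon$ we have $(3M+4)T_0\le\omega^{-2}$, so this gives (b).

Second, each wait exceeds $1/(4\omega^2)$ with conditional probability at least $1/3$. Except with probability $\delta$, the first $M'$ cycles therefore extend beyond $T$. This gives (a).

Third, the probability that one of these waits ends in $[t-4T_0,t]$ is at most $M'(8\omega^2T_0+o(1))=o(1)$. If none does, there is no tree click in $[t-T_0,t]$.

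Now return to the true process and apply Lemma 10(1) at time $t-T_0$. This gives (c), at a further cost of $\delta$. The total failure probability is at most $6\delta+o(1)\le7\delta$, which proves the claim.

*Activation.* Apply the claim to cell $j$ with $t=T$. Let $\tau_1$ be the time of its first end click. Let $\tau_{i+1}$ be the time of its first end click at least $3T_0$ after $\tau_i$. On event (b) we have $\tau_M\le T-4T_0$.

Call attempt $i$ successful if cell $j+1$ is good at time $\tau_i+3T_0$. Its outcome is known by time $\tau_{i+1}$. By Lemma 10(3), the probability that $M$ attempts take place and all fail is at most $(1-\eta)^M\le\delta$.

If some attempt ends successfully by time $T-T_0$, let $\tau$ be the time at which the first successful one ends. Apply the claim to cell $j+1$ at this stopping time, with $t=T-\tau$. The total failure probability is at most $7\delta+\delta+7\delta$. $\square$

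### 7.9 Proof of Lemma 12

We use the usual contour argument [19]. For $j\in B$, pull the percolation back to $\mathbb Z_{\ge0}^2$ through the map $(u,v)\mapsto(j+u,u+v)$.

Suppose that no open path from $(j,0)$ reaches level $k$. If the origin is open, the sites reachable from it form a finite cluster inside $\{u+v<k\}$. Centre a unit square at each site of the cluster, and take the outer boundary of their union.

This boundary is a circuit of some length $r_j\ge4$ through the bottom side of the square at the origin. Half of its edges are top or right sides. Beyond each such edge lies a closed site, and each closed site accounts for at most two edges. The circuit therefore specifies at least $r_j/4$ closed sites. If the origin is closed, put $r_j=4$ and specify the origin itself. For each $r$ there are at most $3^r$ specifications.

Put $r_*=\lfloor n/2\rfloor$. Sites adjacent to an arc of length at most $r_*$ have distinct images on the cylinder.

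Suppose first that some $r_j>r_*$. By averaging, its circuit has an arc of $r_*$ consecutive edges of which at least half are top or right sides. There are at most $4n(k+1)^23^{r_*}$ choices of $j$ and of an oriented arc. Since $3q^{1/4}=1/8$, this case has probability at most

$$4n(k+1)^28^{-r_*}\le48n2^{-n}\le2^{-n/2}.$$

Otherwise all $r_j\le r_*$. Consider the balls in $\mathbb Z_n$ with centres $j\in B$ and radii $r_j$. Select disjoint ones greedily, in order of decreasing radius. Every point of $B$ is within distance $2r_j$ of a selected centre $j$. So the selected radii sum to at least $|B|/5$.

The closed sites specified by different selected centres lie in disjoint sets of columns. Summing over all selections bounds the probability of this case by

$$2^{-|B|/5}\Big(1+\sum_{r\ge4}2^r8^{-r}\Big)^{|B|}\le0.9^{|B|}.\qquad\square$$

### 7.10 Proof of Theorem 6

We use the following case of the theorem of Liggett, Schonmann and Stacey [18]. For each $q>0$ there is $q'>0$, independent of $n$, with this property. Let $(\chi_j)_{j\in\mathbb Z_n}$ be Bernoulli variables with $\mathbb P(\chi_j=1)\ge1-q'$. Suppose that each $\chi_j$ is independent of the family of all variables at distance at least two from $j$. Then $(\chi_j)$ stochastically dominates independent Bernoulli variables of mean $1-q$.

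Take $q=24^{-4}$, choose $\delta$ with $15\delta<\min(q',1)$, and take $\ell,\varepsilon,T$ from Lemma 11. Lemma 8 gives properties 1–3.

*Comparison with percolation.* Put $\chi_{j,k}=0$ if cell $j$ is good at time $kT$ and the conclusion of Lemma 11 fails on $[kT,(k+1)T]$. Put $\chi_{j,k}=1$ otherwise.

Generate the trajectories from independent clocks and independent random numbers attached to the relabelled constraints. Let $\xi_j$ collect those belonging to the tree and the fuse of cell $j$ during this time interval.

While cell $j$ is live, the preceding fuse has no effect on it. The tree of cell $j+1$ does not depend on its own sparks. Hence, given the past, $\chi_{j,k}$ is a function of $\xi_j$ and $\xi_{j+1}$. By Lemma 11, the theorem of [18] applies conditionally at every step.

Coupling the steps successively, we obtain independent Bernoulli variables $\phi_{j,k}\le\chi_{j,k}$ of mean $1-q$. They are also independent of the initial configuration. Call $(j,k)$ open if $\phi_{j,k}=1$.

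By induction, an open path from an initially good cell to $(j,k)$ forces cell $j$ to be live throughout $[kT,(k+1)T]$. Initially, the cells are good independently, each with a probability $\alpha>0$ that does not depend on $n$.

*Ground-space probability.* Let $n\ge20$ and $k=\lfloor t/T\rfloor\le2^{n/4}$. By Lemma 8, a state with a live cell is orthogonal to the ground space. Apply Lemma 12 to the set of initially good cells and average over this set. This gives

$$\langle\Pi\rangle_{\rho_t}\le(1-\alpha/10)^n+2^{-n/2}.$$

*Energy.* The law of the percolation on levels $0,\dots,k$ is invariant under reflecting both coordinates. Lemma 12 with $|B|=1$ therefore shows that a given site $(j,k)$ is joined to level zero with probability at least $1/20$.

Choose the starting point of such a path as a function of $\phi$. By independence, it is initially good with probability $\alpha$. Hence $\langle\Lambda_j\rangle_{\rho_t}\ge\alpha/20$, and Lemma 8 gives

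$$\langle W\rangle_{\rho_t}\ge\frac{e_*\alpha}{20}\,n.$$

Since $m$ is a fixed multiple of $n$ and $T\ge1$, these two bounds give (5) for a sufficiently small $c>0$ and all large $n$. $\square$

## References

[1] Y. Pan, V. Ugrinovskii and M. R. James. Ground-state stabilization of quantum finite-level systems by dissipation. arXiv:1502.05593, 2015.

[2] F. Verstraete, M. M. Wolf and J. I. Cirac. Quantum computation and quantum-state engineering driven by dissipation. *Nature Physics* 5, 633–636, 2009.

[3] B. Kraus, H. P. Büchler, S. Diehl, A. Kantian, A. Micheli and P. Zoller. Preparation of entangled states by quantum Markov processes. *Physical Review A* 78, 042307, 2008.

[4] F. Ticozzi and L. Viola. Stabilizing entangled states with quasi-local quantum dynamical semigroups. *Philosophical Transactions of the Royal Society A* 370, 5259–5269, 2012.

[5] A. Ambainis, J. Kempe and O. Sattath. A quantum Lovász local lemma. *Journal of the ACM* 59(5), 2012.

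[6] R. A. Moser and G. Tardos. A constructive proof of the general Lovász local lemma. *Journal of the ACM* 57(2), 2010.

[7] T. S. Cubitt and M. Schwarz. A constructive commutative quantum Lovász local lemma, and beyond. arXiv:1112.1413, 2011.

[8] M. Schwarz, T. S. Cubitt and F. Verstraete. An information-theoretic proof of the constructive commutative quantum Lovász local lemma. arXiv:1311.6474, 2013.

[9] O. Sattath and I. Arad. A constructive quantum Lovász local lemma for commuting projectors. arXiv:1310.7766, 2013.

[10] A. Gilyén and O. Sattath. On preparing ground states of gapped Hamiltonians: an efficient quantum Lovász local lemma. *FOCS*, 2017. arXiv:1611.08571.

[11] Y. Zhan, Z. Ding, J. Huhn, J. Gray, J. Preskill, G. K.-L. Chan and L. Lin. Rapid quantum ground state preparation via dissipative dynamics. arXiv:2503.15827, 2025.

[12] D. Baruah, G. Styliaris, J. I. Cirac and R. Trivedi. Dissipative preparation of injective tensor network states. arXiv:2605.25089, 2026.

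[13] J. Feldmeier, Y.-J. Liu, M. D. Lukin and S. Choi. Digital dissipative state preparation for frustration-free gapless quantum systems. arXiv:2603.10119, 2026.

[14] T. Dörstel, T. C. Lang, T. Iadecola, J. H. Wilson and M. Buchhold. Frustration-free control for quantum-state preparation: an exact first-passage theory. arXiv:2611.13094, 2026.

[15] D. Aharonov, I. Arad, Z. Landau and U. Vazirani. The detectability lemma and quantum gap amplification. *STOC*, 2009.

[16] A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi. *Classical and Quantum Computation*. American Mathematical Society, 2002.

[17] H. Gebauer, T. Szabó and G. Tardos. The local lemma is asymptotically tight for SAT. *Journal of the ACM* 63(5), 2016.

[18] T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. *Annals of Probability* 25, 71–95, 1997.

[19] R. Durrett. Oriented percolation in two dimensions. *Annals of Probability* 12, 999–1040, 1984.

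[20] A. Winter. Coding theorem and strong converse for quantum channels. *IEEE Transactions on Information Theory* 45, 2481–2485, 1999.
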